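\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=(\roman*)}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eff}{\sigma^2_{\rm eff}}
\newcommand{\cJ}{\mathcal J}
\allowdisplaybreaks

\title{Limit theorems of matching estimators:\\ general covariate laws, efficiency, and monotonicity in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

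\begin{document}
\maketitle

\begin{abstract}
Chen and Han proved a central limit theorem with an explicit variance for the nearest-neighbor matching estimator with a fixed number $M$ of matches. They conjectured that this variance tends to the semiparametric efficiency bound as $M\to\infty$, and that the geometric constant in it is nonincreasing in the dimension. We prove both conjectures. The constant decreases strictly in the dimension for every $M$. The variance decreases to the efficiency bound at the exact rate $1/M$, and never exceeds $1+1/(2M)$ times that bound. We also prove the central limit theorem uniformly over $M=o(n)$, for arbitrary covariate densities on Euclidean space or on unions of manifolds, with no support, smoothness, fourth-moment or strict overlap condition. Examples show that the range of $M$, and our geometric and integrability assumptions, cannot be dispensed with.
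\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent copies of $(Y(W),X,W)$, with covariates $X\in\R^d$, a binary treatment $W$ and potential outcomes $Y(0),Y(1)$. The target is the average treatment effect
\[
\tau:=\E\{Y(1)-Y(0)\}.
\]
The nearest neighbor (NN) matching estimator $\hat\tau_M$ compares each unit with the $M$ closest units of the other arm. \citet{abadie2006} showed that $\sqrt n(\hat\tau_M-B_M-\tau)$ is asymptotically standard normal after division by $V_M^{1/2}$, where $B_M$ is a bias term and $V_M$ is a random variance. \citet{chenhan} identified the limit of $V_M$ for fixed $M$. Their formula involves a constant $\alpha(M,d)$, the second moment of the volume of a high-order Voronoi cell.

Two things are missing from this picture. First, the theorem requires a compact convex support, continuous densities bounded away from zero, strict overlap and Lipschitz conditional moments. Gaussian covariates, for instance, are excluded. Second, the formula for $\alpha(M,d)$ does not reveal how much efficiency is lost by matching, or how the loss depends on $M$ and $d$. \citet[Remark 3.1]{chenhan} state two conjectures on this point. Our main result, made precise in Sections \ref{sec:theory} and \ref{sec:voronoi}, removes the regularity conditions and proves both conjectures.

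\begin{theorem}[Main theorem, informal]
Suppose that $X$ has a density, on $\R^d$ or on a union of manifolds, and that a second-moment condition holds.
\begin{enumerate}
\item Uniformly over $M=o(n)$, the law of $\sqrt n(\hat\tau_M-B_M-\tau)$ approaches $\mathcal N(0,\sigma_M^2)$, with $\sigma_M^2$ explicit.
\item As $M\to\infty$, $\sigma^2_M$ decreases to the efficiency bound $\eff$ at the exact rate $1/M$. Moreover, $\sigma_M^2\le\{1+1/(2M)\}\eff$ in every dimension.
\item For every $M$, the constant $\alpha(M,d)$ is strictly decreasing in $d$.
\end{enumerate}
\end{theorem}

\subsection{Related literature}

The closest work is \citet{chenhan}. For $d=1$, the limiting variance and the factor $1+1/(2M)$ go back to \citet[Theorem 5]{abadie2006}. For diverging $M$, \citet{lin2023} proved efficiency under conditions on the support and the densities, and \citet{shi2024} gave Gaussian approximation bounds. \citet{liu2026} carry the fixed-$M$ theory over to panel data and express the efficiency gap through $\alpha(M,d)$, again for continuous densities on compact convex supports.

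Weaker assumptions have been used for consistency and rates. \citet{sharpnack} proved consistency of $1$-NN matching under H\"older-conjugate moment conditions on the density ratio and the regression function. Our Assumption \ref{a:mom} is in the same spirit. \citet{viel2026} obtains mean squared error rates that allow unbounded supports, manifolds and weak overlap. That the limiting variance of an NN statistic can depend only on the intrinsic dimension was shown by \citet{hanhuang} for a rank correlation. We control the matching weights with the cone lemma of \citet{stone}, and their fluctuations with the Efron--Stein inequality. For related uses of these tools see \citet{devroye2018} and \citet{liu2026}.

For $M=1$, $\alpha(1,d)-1$ is the variance of the volume of the typical Poisson--Voronoi cell. \citet{gilbert} computed it for $d=2,3$, and \citet{alishahi} proved that it decays exponentially in $d$. \citet{devroye2017} showed that the same constant governs samples from any density. We know of no earlier proof of monotonicity in $d$, even for $M=1$. Our proof regards the overlap of two balls as the Bayes risk of a test in a location family, a formula that also underlies the extremal $t$ process \citep{opitz}. Comparing such families through their quantile functions is an idea of \citet{lehmann}. His dispersion ordering fails for our families, and we use a single-crossing property in its place.

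\subsection{Notation and set-up}

The data are $(Y_i,X_i,W_i)$, $i=1,\dots,n$, with $Y_i=Y_i(W_i)$, and $n_w$ is the number of units with $W_i=w$. For $w\in\{0,1\}$ put $p_w=\P(W=w)$, let $\nu_w$ be the law of $X$ given $W=w$, and write
\[
e_w(x)=\P(W=w\mid X=x),\quad \mu_w(x)=\E[Y\mid X=x,W=w],\quad \sigma_w^2(x)=\var(Y\mid X=x,W=w).
\]
Let $\tau(x)=\mu_1(x)-\mu_0(x)$, $V^{\tau(X)}=\var\{\tau(X)\}$ and $\varepsilon_i=Y_i-\mu_{W_i}(X_i)$. The efficiency bound of \citet{hahn} is
\[
\eff=V^{\tau(X)}+\sum_{w=0}^1\E\Big[\frac{\sigma_w^2(X)}{e_w(X)}\Big].
\]
We write $B(x,h)$ for the open Euclidean ball, $|\cdot|$ for volume, $\omega_m$ for the volume of the unit ball of $\R^m$, and $\lambda_H$ for Lebesgue measure on a linear subspace $H$. A $\Gamma(k)$ variable has the gamma law with shape $k$ and unit scale. For a probability measure $\nu$ and functions $g,h\ge0$, define
\[
[g,h]_\nu:=\int_0^\infty\!\!\int_0^\infty\min\{\nu(g>s),\nu(h>t)\}\dif s\dif t .
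\]
This is the integral over $(0,1)$ of the product of the quantile functions of $g$ and $h$. Hence, for $1/p+1/q=1$,
\begin{equation}\label{eq:HL}
\max\Big\{\int gh\dif\nu,\ \int g\dif\nu\int h\dif\nu\Big\}\le[g,h]_\nu\le\|g\|_{L^p(\nu)}\|h\|_{L^q(\nu)}.
\end{equation}

\section{Nearest neighbor matching}

Let $\cJ_M(i)$ index the $M$ units of arm $1-W_i$ that are nearest to $X_i$. Ties in distance are broken by the lexicographic order of the covariates, which are almost surely distinct under our assumptions. Let $K_M(i)=\#\{j:i\in\cJ_M(j)\}$. The estimator and its bias term are
\begin{align*}
\hat\tau_M&=\frac1n\sum_{i=1}^n(2W_i-1)\Big\{Y_i-\frac1M\sum_{j\in\cJ_M(i)}Y_j\Big\},\\
B_M&=\frac1n\sum_{i=1}^n\frac{2W_i-1}{M}\sum_{j\in\cJ_M(i)}\{\mu_{1-W_i}(X_i)-\mu_{1-W_i}(X_j)\}.
\end{align*}
Rearranging the sums gives the decomposition of \citet{abadie2006},
\begin{equation}\label{eq:dec}
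\hat\tau_M-B_M-\tau=\frac1n\sum_{i=1}^n\{\tau(X_i)-\tau\}+E_M,\qquad E_M=\frac1n\sum_{i=1}^n(2W_i-1)\Big\{1+\frac{K_M(i)}M\Big\}\varepsilon_i .
\end{equation}
The random variance is $V_M=V^{\tau(X)}+V^E$, where
\[
V^E=\frac1n\sum_{i=1}^n\Big\{1+\frac{K_M(i)}M\Big\}^2\sigma^2_{W_i}(X_i).
\]
If an arm has fewer than $M$ units, we set $\hat\tau_M=B_M=V^E=0$. When $M=o(n)$, this event has vanishing probability.

\section{Theory}\label{sec:theory}

We work under four assumptions.

\begin{assumption}\label{a:iid}
The vectors $(Y_i(0),Y_i(1),X_i,W_i)$ are i.i.d., and $Y(0),Y(1)$ are integrable.
\end{assumption}

\begin{assumption}\label{a:unc}
Given $X$, the treatment $W$ is independent of $(Y(0),Y(1))$, and $0<e_1(X)<1$ almost surely.
\end{assumption}

\begin{assumption}\label{a:flat}
Let $\nu$ be the law of $X$. For $\nu$-almost every $x$ there are a linear subspace $H_x$ of dimension $m(x)\ge1$ and a number $c(x)\in(0,\infty)$ such that
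\begin{equation}\label{eq:flat}
h^{-m(x)}\,\nu(x+h\,\cdot)\to c(x)\lambda_{H_x}\quad\text{vaguely as }h\downarrow0 .
\end{equation}
\end{assumption}

By the differentiation theorem for Radon measures \citep[Chapter 2]{mattila}, every law with a Lebesgue density satisfies Assumption \ref{a:flat}, with $m\equiv d$. So does every law with a density on a $C^1$ submanifold of positive dimension, and every countable mixture of such laws. In particular, some coordinates of $X$ may be discrete.

\begin{assumption}\label{a:mom}
(i) $V^{\tau(X)}<\infty$ and $\eff>0$. \ (ii) $[\sigma_w^2,e_w^{-2}]_{\nu_w}<\infty$ for $w=0,1$.
\end{assumption}

Since $\E[\sigma_w^2/e_w]=p_w\int\sigma_w^2e_w^{-2}\dif\nu_w$, part (ii) says that the efficiency bound stays finite when $\sigma_w^2$ and $e_w^{-2}$ are coupled in the least favorable way. By \eqref{eq:HL}, it holds in each of the following cases:
\begin{itemize}
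\item $e_1$ is bounded away from $0$ and $1$, and $\E Y^2<\infty$;
\item $\sigma_0^2$ and $\sigma_1^2$ are bounded, and $\E[1/\{e_0(X)e_1(X)\}]<\infty$.
\end{itemize}
If overlap is strict, or if the $\sigma_w^2$ are bounded away from $0$ and $\infty$, Assumption \ref{a:mom} is equivalent to $0<\eff<\infty$. The assumptions of \citet{chenhan} imply all four of ours.

Let $v(M,d)=\alpha(M,d)-M^2$ and $\kappa_d$ be the constants defined in Section \ref{sec:voronoi}. Suppressing the argument $X$, set
\begin{equation}\label{eq:sigma}
\sigma_M^2:=\eff+\frac1M\sum_{w=0}^1\E\big[\sigma_w^2(1-e_w)\big]+\frac1{M^2}\sum_{w=0}^1\E\Big[v\big(M,m(X)\big)\,\sigma_w^2\,\frac{(1-e_w)^2}{e_w}\Big].
\end{equation}
When $m\equiv d$, this is a rearrangement of the variance $\sigma^2_{M,d}$ in \citet[Theorem 3.2]{chenhan}.

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumptions \ref{a:iid}--\ref{a:mom} hold, and let $1\le M_n=o(n)$.
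\begin{enumerate}
\item With $\Phi$ the standard normal distribution function, as $n\to\infty$,
\[
\max_{M\le M_n}\E|V_M-\sigma_M^2|\to0,\qquad
\max_{M\le M_n}\sup_{t\in\R}\Big|\P\big\{\sqrt n(\hat\tau_M-B_M-\tau)\le t\big\}-\Phi(t/\sigma_M)\Big|\to0 .
\]
\item If $M=M_n$ and $\sqrt n(\hat B_M-B_M)\to0$ in probability, then $\sqrt n(\hat\tau_M-\hat B_M-\tau)/\sigma_M$ converges in distribution to $\mathcal N(0,1)$.
\item For every $M$, $\eff\le\sigma_M^2\le\{1+1/(2M)\}\eff$. Unless $\sigma_0^2(X)=\sigma_1^2(X)=0$ almost surely, $\sigma_M^2$ is strictly decreasing in $M$, and
\[
\lim_{M\to\infty}M(\sigma_M^2-\eff)=\sum_{w=0}^1\E\Big[\sigma_w^2(1-e_w)\Big\{1+\kappa_{m(X)}\frac{1-e_w}{e_w}\Big\}\Big]\in(0,\infty).
\]
\end{enumerate}
\end{theorem}

Part (iii) proves the first conjecture of Chen and Han. One might hope that part (i) needs only a finite efficiency bound, or holds for every atomless covariate law, or extends to $M$ proportional to $n$. All three statements are false.

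\begin{proposition}\label{prop:sharp}
Write $S_n=\sqrt n(\hat\tau_M-B_M-\tau)$.
\begin{enumerate}
\item There is a law with $\eff<\infty$, satisfying every assumption except \ref{a:mom}(ii), for which $S_n$ is not tight for any fixed $M$.
\item For each fixed $M$ there is a law with $X$ atomless, satisfying every assumption except \ref{a:flat}, for which $S_n$ has two different subsequential limits in distribution.
\item There is a law satisfying every assumption for which, with $M=\lfloor n/4\rfloor$, we have $\sigma_M^2\to4$ while $S_n$ converges in distribution to $\mathcal N(0,4+1/12)$.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not construct a new bias correction. For fixed $M$, \citet[Theorem 2]{abadie2011} give smoothness conditions under which the hypothesis of Theorem \ref{thm:main}(ii) holds. We also do not treat atoms in the joint law of $X$, for which the estimator depends on how exact ties are handled.
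\end{remark}

\section{Measures of high-order Voronoi cells}\label{sec:voronoi}

Let $\eta$ be a Poisson process of unit intensity on $\R^d$.

\begin{definition}
The catchment area of the origin is $\mathcal A_M=\{z\in\R^d:\eta(B(z,\|z\|))<M\}$. We write
\[
\xi_{M,d}=|\mathcal A_M|,\qquad \alpha(M,d)=\E\,\xi_{M,d}^2,\qquad v(M,d)=\var(\xi_{M,d}).
\]
\end{definition}

We show below that $\E\xi_{M,d}=M$, so that $v=\alpha-M^2$. Chen and Han define $\alpha(M,d)$ by a finite sum of integrals. The two definitions agree, because their theorem and Theorem \ref{thm:main} compute the same limit of $\E V_M$.

Let $\theta_1,\theta_2$ be independent and uniform on the unit sphere of $\R^d$, and let $\Theta$ be the first coordinate of $\theta_1$. The mean overlap of two random unit balls through the origin is
\begin{equation}\label{eq:kappa}
\kappa_d:=\frac{\E|B(\theta_1,1)\cap B(\theta_2,1)|}{\omega_d}=d\,2^d\int_0^1y^{d-1}\,\P(\Theta>y)^2\dif y .
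\end{equation}
The second equality holds because $x\in B(\theta,1)$ if and only if $\|x\|^2<2\langle x,\theta\rangle$. Integration gives $\kappa_1=1/2$, $\kappa_2=1/2-2/\pi^2<0.3$ and $\kappa_3=1/5$.

\begin{theorem}\label{thm:geo}
The following hold for all $M,d\ge1$.
\begin{enumerate}
\item $\alpha(M,d+1)<\alpha(M,d)$. In particular, $v(M,d)\le v(M,1)=M/2$.
\item $v(M,d)/\{M(M+1)\}$ is nonincreasing in $M$.
\item With $b_M=4^{-M}\binom{2M}{M}\le\min\{1/2,(\pi M)^{-1/2}\}$,
\[
(1-b_M)\,M\kappa_d\le v(M,d)\le\Big(M+\frac14\Big)\kappa_d .
\]
Furthermore, $\kappa_d\sim\{27/(8\pi d)\}^{1/2}\{4/(3\sqrt3)\}^d$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

Part (i) proves the second conjecture of Chen and Han. Part (iii) determines $\alpha(M,d)-M^2$ within absolute constant factors for all $M$ and $d$, and shows that it is asymptotic to $M\kappa_d$ as $M\to\infty$, uniformly in $d$. Since $\alpha(M,d)>M^2$, the entries below $M^2$ in \citet[Table 2]{chenhan}, such as $99.53$ at $M=d=10$, must be numerical errors. Our proofs do not use those tables.

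\section{Proofs of the main results}

The lemmas stated in this section are proved in Section \ref{sec:rest}.

\subsection{Proof of Theorem \ref{thm:geo}}

\noindent\textbf{Step 1: reduction to two directions.}
For a unit vector $\theta$, let $D_\theta(s)$ be the open ball of volume $s$ whose center lies on the ray through $\theta$ and whose boundary contains the origin. These balls increase with $s$. Hence
\[
G(\theta):=\sup\{s:\eta(D_\theta(s))<M\}
\]
is a $\Gamma(M)$ variable. In polar coordinates, $\xi_{M,d}=\int G(\theta)\dif\theta$, where $\mathrm d\theta$ is the uniform probability on the sphere. Thus $\E\xi_{M,d}=M$. For $d=1$ the variables $G(1)$ and $G(-1)$ are independent, so $v(M,1)=M/2$. This gives (ii) and the bounds in (iii) for $d=1$.

Now let $d\ge2$. Let $f_d$ be the probability density proportional to $\sin^d\psi$ on $(0,\pi)$, extended by zero, and let $F_d$ be its distribution function. Call a function $I$ on $(0,\infty)^2$ \emph{admissible} if it is symmetric, concave, homogeneous of degree one, and satisfies $0<I(s,t)<\min(s,t)$. Convex combinations of admissible functions are admissible. If $I$ is admissible, then $I(1,\cdot)$ is concave and positive, and $y\mapsto I(y,1-y)$ is concave and symmetric about $1/2$. Therefore
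\begin{equation}\label{eq:adm}
I(1,t)\text{ is nondecreasing and }\frac{I(1,t)}{1+t}\text{ is nonincreasing on }[1,\infty).
\end{equation}

\begin{lemma}\label{lem:overlap}
If $\theta_1,\theta_2$ form an angle $\phi\in(0,\pi)$, then $|D_{\theta_1}(s)\cap D_{\theta_2}(t)|$ equals
\[
I_{d,\phi}(s,t):=\int\min\{sf_d(\psi),tf_d(\psi-\phi)\}\dif\psi=\min_{a,b\ge0,\ a+b=\pi-\phi}\{sF_d(a)+tF_d(b)\}.
\]
The function $I_{d,\phi}$ is admissible.
\end{lemma}

Consider two sets of volumes $s$ and $t$ whose intersection has volume $u$. Write
\[
p=s-u,\qquad q=t-u,\qquad U=s+t-u,\qquad \ell=M-1 .
\]
Their Poisson counts are $N_p+N_u$ and $N_q+N_u$, with $N_p,N_q,N_u$ independent Poisson variables of the indicated means. For fixed $s,t$, the derivative in $u$ of the probability that both counts are at most $\ell$ is the expected mixed second difference of $\ind\{i\le\ell,j\le\ell\}$. This is the probability that both counts equal $\ell$, namely
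\[
\Pi(s,t,u)=e^{-(p+q+u)}\sum_{j=0}^{\ell}\frac{u^{\ell-j}(pq)^j}{(\ell-j)!\,(j!)^2}.
\]
Hoeffding's covariance identity now gives $\cov\{G(\theta_1),G(\theta_2)\}=C_M(I_{d,\phi})$, where
\begin{equation}\label{eq:CM}
C_M(I):=\int_0^\infty\!\!\int_0^\infty\!\!\int_0^{I(s,t)}\Pi(s,t,u)\dif u\dif s\dif t .
\end{equation}
If $\phi_d$ denotes the angle between two independent uniform directions in $\R^d$, then
\begin{equation}\label{eq:v}
v(M,d)=\E\,C_M(I_{d,\phi_d}),\qquad \kappa_d=\E\,I_{d,\phi_d}(1,1).
\end{equation}

\noindent\textbf{Step 2: proof of (ii).}
By symmetry and homogeneity, for admissible $I$,
\begin{equation}\label{eq:ker}
C_M(I)=2\int_1^\infty\!\!\int_0^{I(1,t)}k_M(1,t,u)\dif u\dif t,\qquad k_M(s,t,u):=\int_0^\infty y^2\,\Pi(ys,yt,yu)\dif y .
\end{equation}

\begin{lemma}\label{lem:kernel}
(a) If $I$ is admissible, then $(1+t)^3k_M(1,t,I(1,t))$ is nonincreasing in $t\ge1$.

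(b) For $0<u<\min(s,t)$, the ratio $k_M(s,t,u)/\{M(M+1)\}$ is nonincreasing in $M$.
\end{lemma}

Part (ii) follows from Lemma \ref{lem:kernel}(b), \eqref{eq:v} and \eqref{eq:ker}.

\medskip\noindent\textbf{Step 3: proof of (iii).}
Let $I$ be admissible and $\lambda=I(1,1)$. Use $(p,q,u)$ as variables in \eqref{eq:CM}. The Jacobian is one, and each term of $\Pi$ is a product of three gamma densities. Thus
\[
C_M(I)=\sum_{j=1}^M\P\{R_j<I(P_j+R_j,Q_j+R_j)\},
\]
with independent $P_j,Q_j\sim\Gamma(j)$ and $R_j\sim\Gamma(M+1-j)$. By \eqref{eq:adm}, $I(s,t)\le\lambda(s+t)/2$. So the $j$th event implies $R_j<c(P_j+Q_j)$, where $c=\lambda/(2-2\lambda)$.

The latter event has probability $\P(j+L_j>M)$, where $L_j$ is mixed Poisson with mean $c(P_j+Q_j)$. Put $a=c/(1+c)=\lambda/(2-\lambda)$. The generating function of $j+L_j$ is $\chi(x)^j$, where $\chi(x)=x(1-a)^2/(1-ax)^2$. Moreover,
\[
\sum_{j\ge1}\chi(x)^j=\frac{x(1-a)^2}{(1-x)(1-a^2x)}=(1-\lambda)\sum_{i\ge1}(1-a^{2i})x^i .
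\]
Summing the first $M$ coefficients yields
\[
C_M(I)\le M-(1-\lambda)\sum_{i=1}^M(1-a^{2i})\le M\lambda+\frac{(1-\lambda)a^2}{1-a^2}=M\lambda+\frac{\lambda^2}4 .
\]
Since $\lambda\le1$, the upper bound follows from \eqref{eq:v}.

For the lower bound we use the first term of the Fock space expansion \citep{lastpenrose}: every square-integrable functional $F$ of $\eta$ satisfies
\[
\var F\ge\int\big(\E[F(\eta+\delta_x)-F(\eta)]\big)^2\dif x .
\]
For $F=\xi_{M,d}$, the inner expectation is
\[
-\iint\ind\{x\in D_\theta(s)\}\frac{e^{-s}s^{M-1}}{(M-1)!}\dif s\dif\theta .
\]
Let $G,G'$ be independent $\Gamma(M)$ variables, independent of $\theta_1,\theta_2$. Squaring and integrating over $x$ gives
\[
v(M,d)\ge\E|D_{\theta_1}(G)\cap D_{\theta_2}(G')|\ge\kappa_d\,\E\min(G,G')=\kappa_dM(1-b_M).
\]
In the last equality we used that $G/(G+G')$ is Beta$(M,M)$ and independent of $G+G'$, which gives $\E|G-G'|=2Mb_M$.

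Finally, $\Theta$ has density $c_d(1-y^2)^{(d-3)/2}$ with $c_d\sim\{d/(2\pi)\}^{1/2}$. Hence
\[
\P(\Theta>y)\le\frac{c_d(1-y^2)^{(d-1)/2}}{(d-1)y},
\]
and the ratio of the two sides tends to one uniformly on compact subsets of $(0,1)$. The weight $y^{d-3}(1-y^2)^{d-1}$ concentrates at $y=1/\sqrt3$. So \eqref{eq:kappa} gives $\kappa_d\sim(4\pi)^{-1}2^d\,\mathrm B(d/2-1,d)$, with $\mathrm B$ the beta function. Stirling's formula completes the proof of (iii).

\medskip\noindent\textbf{Step 4: proof of (i).}
By (iii), $v(M,2)\le0.3(M+1/4)<M/2=v(M,1)$. Let $d\ge2$. The dimension enters \eqref{eq:v} in two places, the law of the angle and the overlap function, and we change them one at a time.

In $\R^{d+1}$, the average of $G$ over the sphere equals the mean, over a uniformly random hyperplane $H$ through the origin, of its average over the unit sphere of $H$. For each $H$, the latter average has variance $\E\,C_M(I_{d+1,\phi_d})$. Jensen's inequality gives
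\[
v(M,d+1)\le\E\,C_M(I_{d+1,\phi_d}).
\]
It therefore suffices to prove that
\begin{equation}\label{eq:goal}
C_M(I_{d+1,\phi})<C_M(I_{d,\phi})\qquad\text{for every }\phi\in(0,\pi).
\end{equation}
The overlap functions are not ordered pointwise, but they have the following two properties.

\begin{lemma}\label{lem:cross}
Let $d\ge2$, $\phi\in(0,\pi)$ and $\Delta(t)=I_{d,\phi}(1,t)-I_{d+1,\phi}(1,t)$.

(a) If $t_1\ge1$ and $\Delta(t_1)<0$, then $\Delta(t)<0$ for all $t>t_1$.

(b) $\int_1^\infty\Delta(t)\,t^{-3/2}\dif t>0$.
\end{lemma}

Put $I^y=yI_{d,\phi}+(1-y)I_{d+1,\phi}$. By \eqref{eq:ker},
\[
C_M(I_{d,\phi})-C_M(I_{d+1,\phi})=2\int_1^\infty\Delta(t)\,t^{-3/2}\,\zeta(t)\dif t,\qquad
\zeta(t)=t^{3/2}\int_0^1k_M\big(1,t,I^y(1,t)\big)\dif y .
\]
Each $I^y$ is admissible, and $t^{3/2}/(1+t)^3$ decreases on $[1,\infty)$. By Lemma \ref{lem:kernel}(a), the positive function $\zeta$ is nonincreasing. If $\Delta\ge0$ on $[1,\infty)$, then \eqref{eq:goal} follows from Lemma \ref{lem:cross}(b). Otherwise let $t_0=\inf\{t\ge1:\Delta(t)<0\}$. By Lemma \ref{lem:cross}(a), $\Delta(t)\{\zeta(t)-\zeta(t_0)\}\ge0$ for all $t\ge1$. Therefore
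\[
\int_1^\infty\Delta(t)\,t^{-3/2}\zeta(t)\dif t\ge\zeta(t_0)\int_1^\infty\Delta(t)\,t^{-3/2}\dif t>0 .
\]
This proves \eqref{eq:goal} and the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We first study one arm, with deterministic sample sizes. Let $\nu$ be a law satisfying Assumption \ref{a:flat}, and let $r\ge0$ with $\int r\dif\nu=1$. Take independent samples $X_1,\dots,X_N$ from $\nu$ and $Z_1,\dots,Z_{N'}$ from $r\nu$. For $M\le N$, let $K_i$ count the $Z_l$ that have $X_i$ among their $M$ nearest neighbors in $\{X_1,\dots,X_N\}$. Let $g\ge0$ satisfy $[g,(1+r)^2]_\nu<\infty$.

\begin{lemma}\label{lem:ui}
(a) For a constant $C_d$ depending only on $d$,
\[
\E[g(X_1)(1+K_1/M)^2]\le C_d(1+N'/N)^2\,[g,(1+r)^2]_\nu .
\]

(b) As $T\to\infty$, $\E[g(X_1)(1+K_1/M)^2\ind\{K_1>TM\}]\to0$, uniformly over $M\le N$ and over $N'/N$ in any bounded set.
\end{lemma}

Now let $N\to\infty$, $N'/N\to\varrho\in(0,\infty)$ and $M/N\to0$. Steps 1 and 2 prove that
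\begin{equation}\label{eq:arm}
\E\bigg|\frac1N\sum_{i=1}^Ng(X_i)\Big(1+\frac{K_i}M\Big)^2-\int g\Big\{(1+\varrho r)^2+\frac{\varrho r}M+\frac{\varrho^2r^2\,v(M,m)}{M^2}\Big\}\dif\nu\bigg|\to0 .
\end{equation}
We may assume $\int g\dif\nu>0$. Then $g\in L^1(\nu)$ and $r\in L^2(\nu)$ by \eqref{eq:HL}. Passing to subsequences, we may also assume that $M$ is constant or tends to infinity. In the first case let $M\Lambda_x$ be mixed Poisson with mean $\varrho r(x)\xi_{M,m(x)}$. In the second case let $\Lambda_x=\varrho r(x)$.

\begin{lemma}\label{lem:local}
For bounded measurable $g_0$ and bounded Lipschitz $\varphi$,
\[
\E[g_0(X_1)\varphi(K_1/M)]\to\int g_0(x)\,\E\varphi(\Lambda_x)\,\nu(\mathrm dx).
\]
\end{lemma}

\noindent\textbf{Step 1: the mean.}
Put $\varphi_T(y)=\{1+\min(y,T)\}^2$, $g_b=\min(g,b)$ and
\[
S_{T,b}=\sum_{i=1}^Ng_b(X_i)\varphi_T(K_i/M).
\]
The $L^1$ distance between $S_{T,b}/N$ and the average in \eqref{eq:arm} is at most
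\[
\E[g(X_1)(1+K_1/M)^2\ind\{K_1>TM\}]+(1+T)^2\int(g-g_b)\dif\nu .
\]
By Lemma \ref{lem:ui}(b), this is uniformly small if we take first $T$ and then $b$ large. By Lemma \ref{lem:local}, $\E S_{T,b}/N\to\int g_b\,\E\varphi_T(\Lambda_x)\dif\nu$, and this limit increases to $\int g\,\E(1+\Lambda_x)^2\dif\nu$ as $T,b\to\infty$.

For constant $M$, $\E(1+\Lambda_x)^2$ is exactly the expression in braces in \eqref{eq:arm}. For $M\to\infty$ it equals $(1+\varrho r)^2$, and the other two terms in braces contribute $O(1/M)$, because $v\le M/2$.

\medskip\noindent\textbf{Step 2: concentration.}
To finish the proof of \eqref{eq:arm}, it suffices to show $\var(S_{T,b}/N)\to0$ for fixed $T,b$. In this step constants may depend on $T$ and $b$.

Resampling one $Z_l$ changes $\sum_i|K_i-K_i'|$ from zero to at most $2M$, where primes denote the new counts. So it changes $S_{T,b}$ by $O(1)$.

Now resample one $X_j$. The matches of $Z_l$ among $\{X_i\}_{i\ne j}$ are the $M-1$ or $M$ nearest of these points, according as $j$ is or is not a match of $Z_l$. Hence $\sum_{i\ne j}|K_i-K_i'|\le K_j+K_j'$, and $S_{T,b}$ changes by $O\{1+(K_j+K'_j)/M\}$.

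Lemma \ref{lem:ui}(a) with $g=1$ shows that $\E(K_j/M)^2$ is bounded. The Efron--Stein inequality gives $\var(S_{T,b})=O(N)$, and \eqref{eq:arm} follows.

\medskip\noindent\textbf{Step 3: convergence of $V_M$.}
To prove uniformity in (i), it is enough to treat an arbitrary sequence $M=o(n)$. We record a consequence of the differentiation theorem. If $\nu$ satisfies Assumption \ref{a:flat} and $0\le f\in L^1(\nu)$, then $\int_{B(x,h)}|f-f(x)|\dif\nu=o\{\nu(B(x,h))\}$ for $\nu$-almost every $x$. At such points,
\begin{equation}\label{eq:transfer}
h^{-m(x)}(f\nu)(x+h\,\cdot)\to f(x)c(x)\lambda_{H_x}\quad\text{vaguely}.
\end{equation}
In particular, each $\nu_w$ satisfies Assumption \ref{a:flat} with the same function $m$.

Condition on $\mathbf W=(W_1,W_2,\dots)$, and note that $n_w/n\to p_w$ almost surely. Apply \eqref{eq:arm} to arm $w$, with
\[
\nu=\nu_w,\qquad r=\frac{\mathrm d\nu_{1-w}}{\mathrm d\nu_w},\qquad g=\sigma_w^2,\qquad\varrho=\frac{p_{1-w}}{p_w}.
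\]
Here $1+\varrho r=1/e_w$, so Assumption \ref{a:mom}(ii) gives $[g,(1+r)^2]_\nu<\infty$. Multiply by $n_w/n$ and sum over $w$. Since $p_w\int f\dif\nu_w=\E[e_wf]$, comparison with \eqref{eq:sigma} shows that
\[
\E\big[|V_M-\sigma_M^2|\bigm|\mathbf W\big]\to0\quad\text{almost surely}.
\]
By Lemma \ref{lem:ui}(a), $\E[V^E\mid\mathbf W]\le C\sum_w(n/n_w)\ind\{n_w\ge1\}$. The right side is bounded in $L^2$, because $k^{-2}\le6/\{(k+1)(k+2)\}$ for $k\ge1$ gives $\E[(n/n_w)^2\ind\{n_w\ge1\}]\le6/p_w^2$. Also $\sigma_M^2$ is bounded in $M$, since $v\le M/2$. Uniform integrability yields $\E|V_M-\sigma_M^2|\to0$.

\medskip\noindent\textbf{Step 4: asymptotic normality.}
Let $\mathcal G$ be generated by all the $(X_i,W_i)$, and put $a_i=1+K_M(i)/M$. Given $\mathcal G$, $\sqrt nE_M$ is a sum of independent centered variables with total variance $V^E$. For $\delta,T>0$ and a unit $i$ in arm $w$,
\begin{align*}
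\E\big[a_i^2\varepsilon_i^2\ind\{a_i|\varepsilon_i|>\delta\sqrt n\}\bigm|\mathbf W\big]\le{}&\E\big[\sigma_w^2(X_i)a_i^2\ind\{a_i>1+T\}\bigm|\mathbf W\big]\\
&+(1+T)^2\,\E\big[\varepsilon_1^2\ind\{(1+T)|\varepsilon_1|>\delta\sqrt n\}\bigm|W_1=w\big].
\end{align*}
The second term vanishes as $n\to\infty$, since $\E\varepsilon_1^2<\infty$. The first is uniformly small for large $T$, by Lemma \ref{lem:ui}(b). So the conditional Lindeberg sums tend to zero in probability.

Along a subsequence, $\sigma^2_M$ converges to some $\sigma^2\ge\eff>0$. By Step 3 and Lindeberg's theorem,
\[
\E\big[e^{\mathrm it\sqrt nE_M}\bigm|\mathcal G\big]\to e^{-t^2(\sigma^2-V^{\tau(X)})/2}\quad\text{in probability}.
\]
The first term on the right of \eqref{eq:dec} is $\mathcal G$-measurable and centered, by Assumption \ref{a:unc}. After multiplication by $\sqrt n$, it converges in distribution to $\mathcal N(0,V^{\tau(X)})$. By bounded convergence, the characteristic function of $\sqrt n(\hat\tau_M-B_M-\tau)$ tends to $e^{-t^2\sigma^2/2}$. The limit law is continuous, so the distribution functions converge uniformly. Every subsequence has a further subsequence of this kind, which proves (i). Part (ii) follows from Slutsky's lemma.

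\medskip\noindent\textbf{Step 5: efficiency.}
Insert $0\le v\le M/2$ in \eqref{eq:sigma}, and use
\[
(1-e)+\frac{(1-e)^2}{2e}=\frac{1-e^2}{2e}\le\frac1{2e}.
\]
This gives the bounds in (iii). Theorem \ref{thm:geo}(ii) shows that $v(M,m)/M^2$ decreases in $M$, which gives the monotonicity. Theorem \ref{thm:geo}(iii) gives $v(M,m)/M\to\kappa_m$, and the stated limit follows by dominated convergence. \qed

\section{Proofs of the remaining results}\label{sec:rest}

\subsection{Proof of Lemma \ref{lem:overlap}}

The radial function of $D_\theta(s)$ in the direction $y$ is proportional to $s^{1/d}\langle y,\theta\rangle_+$. So the volume of the intersection is a constant multiple of
\[
\int\min\{s\langle y,\theta_1\rangle_+^d,\ t\langle y,\theta_2\rangle_+^d\}\dif y ,
\]
an integral over the unit sphere. The projection of a uniform $y$ on the plane of $\theta_1,\theta_2$ has a uniform angle, independent of its length. For a suitable choice of the angular coordinate $\psi$, the two inner products are this length times $\sin\psi$ and $\sin(\psi-\phi)$. This gives the first formula, the constant being fixed by $|D_\theta(s)|=s$.

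The integrand is supported on $(\phi,\pi)$, where $\sin\psi/\sin(\psi-\phi)$ is decreasing. So the pointwise minimum is $tf_d(\psi-\phi)$ up to some point $\psi_0$, and $sf_d(\psi)$ after it. Any other switching point gives an integral at least as large. Taking $b=\psi_0-\phi$ and $a=\pi-\psi_0$ gives the second formula. Admissibility is immediate from it, since $F_d(\pi-\phi)<1$. \qed

\subsection{Proof of Lemma \ref{lem:kernel}}

Integrating $\Pi$ term by term gives
\begin{equation}\label{eq:poly}
k_M(s,t,u)=\frac{M(M+1)}{U^3}\Big(\frac uU\Big)^{\ell}Q_\ell(z),\qquad Q_\ell(z)=\sum_{j=0}^\ell c_{\ell,j}z^j,
\end{equation}
where $z=pq/(uU)$ and $c_{\ell,j}=\binom\ell j\binom{\ell+j+2}j$. Since $uU+pq=st$, we have
\[
\beta^2:=\frac z{1+z}=\frac{pq}{st}.
\]
Let $J$ be a random variable with $\P(J=j)=c_{\ell,j}z^j/Q_\ell(z)$, and let $\bar J=\E J\in[0,\ell]$. We claim that
\begin{equation}\label{eq:J}
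\bar J\le b\Big\{\ell+\frac32(1-b)\Big\}\qquad\text{for every }b\in[\beta,1].
\end{equation}
The recursion $(j+1)^2c_{\ell,j+1}=(\ell-j)(\ell+j+3)c_{\ell,j}$ gives $\E J^2=z(\ell^2+3\ell-3\bar J-\E J^2)$. Hence
\[
\bar J^2\le\E J^2=\beta^2(\ell^2+3\ell-3\bar J)\le b^2(\ell^2+3\ell-3\bar J).
\]
So the increasing function $x^2+3b^2x$ is at most $b^2(\ell^2+3\ell)$ at $x=\bar J$. It is at least this value when $x$ is the right side of \eqref{eq:J}, which proves the claim.

\medskip\noindent\textbf{Part (a).}
The function $\tilde k=(s+t)^3k_M$ is homogeneous of degree zero. On the region $0<u<s\le t$ it has two monotonicity properties.

First, $\tilde k$ is nonincreasing in $t$ when $s$ and $u$ are fixed. To see this, take $b=1-2u/(s+t)$. The inequalities between the geometric, arithmetic and harmonic means give
\[
\beta=\sqrt{\Big(1-\frac us\Big)\Big(1-\frac ut\Big)}\le1-\frac u2\Big(\frac1s+\frac1t\Big)\le b\le1-\frac ut\le\frac qs .
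\]
By \eqref{eq:J}, $\bar Js/q\le\ell+3u/(s+t)$. Differentiating \eqref{eq:poly} and using $U-q=s$, we obtain
\[
\frac{\partial\log k_M}{\partial t}=\frac{\bar J}q-\frac{\ell+\bar J+3}U=\frac{\bar Js/q-\ell-3}U\le\frac{3u/(s+t)-3}{U}=-\frac3{s+t}.
\]

Second, $\tilde k$ is nonincreasing in $t/s$ when $u/(s+t)$ is fixed. Indeed, after normalizing $s+t=1$, the quantities $u$ and $U$ are fixed and $pq$ decreases.

Now let $1\le t_1<t_2$ and $u_i=I(1,t_i)$. By \eqref{eq:adm}, there is $t'\in[t_1,t_2]$ with $u_1/(1+t')=u_2/(1+t_2)$. The two properties give
\[
\tilde k(1,t_1,u_1)\ge\tilde k(1,t',u_1)\ge\tilde k(1,t_2,u_2).
\]

\noindent\textbf{Part (b).}
With the convention $c_{\ell,-1}=c_{\ell,\ell+1}=0$, the definition of the coefficients gives
\[
c_{\ell+1,j}-c_{\ell,j}=\frac{2(\ell+2)}{(\ell+1)(\ell+3)}\big\{jc_{\ell,j}+(\ell+j+2)c_{\ell,j-1}\big\}.
\]
Multiplying by $z^j$, summing, and using $z=(1+z)\beta^2$, we get
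\[
\frac{Q_{\ell+1}(z)}{Q_\ell(z)}=1+\frac{2(\ell+2)(1+z)}{(\ell+1)(\ell+3)}\big\{\bar J+(\ell+3)\beta^2\big\}.
\]
By \eqref{eq:J} with $b=\beta$, the expression in braces is at most $(\ell+3/2)(\beta+\beta^2)$. Also $(\ell+2)(\ell+3/2)\le(\ell+1)(\ell+3)$. So the ratio is at most $1+2(1+z)(\beta+\beta^2)=(1+z)(1+\beta)^2$. Consequently
\[
\frac uU\cdot\frac{Q_{\ell+1}(z)}{Q_\ell(z)}\le\frac{(\sqrt{st}+\sqrt{pq})^2}{U^2}\le1,
\]
because $(s+t)/2+(p+q)/2=U$. In view of \eqref{eq:poly}, this proves (b). \qed

\subsection{Proof of Lemma \ref{lem:cross}}

Write $I_d=I_{d,\phi}$ and $A=\pi-\phi$. Let $\Psi=F_{d+1}^{-1}\circ F_d$. This is an increasing bijection of $[0,\pi]$, smooth in the interior, and $\Psi(\pi-a)=\pi-\Psi(a)$.

\medskip\noindent\textbf{Step 1: $\Psi$ is concave on $(0,\pi/2]$.}
From $\Psi'(a)=f_d(a)/f_{d+1}(\Psi(a))$ we get
\[
g:=\Psi''/\Psi'=d\cot a-(d+1)\Psi'\cot\Psi ,
\]
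and in particular $g(\pi/2)=0$. At any zero of $g$ we have $\Psi''=0$ and $(d+1)\Psi'\cot\Psi=d\cot a$. So at such a point
\[
g'=-d\csc^2a+(d+1)\Psi'^2\csc^2\Psi=(d+1)\Psi'^2-d-\frac d{d+1}\cot^2a=:R(a).
\]
Suppose that $(a_1,a_2)$ is a connected component of $\{a\in(0,\pi/2):g(a)>0\}$. Then $g(a_2)=0$, and $\Psi'$ increases on $(a_1,a_2)$.

If $a_1=0$, then $\Psi(a)=O(a)$ as $a\downarrow0$. This gives $F_d(a)=F_{d+1}(\Psi(a))=O(a^{d+2})$, which is false.

If $a_1>0$, then $g(a_1)=0$ as well, so $R(a_1)\ge0\ge R(a_2)$. But $R$ is strictly increasing on $[a_1,a_2]$, because $\Psi'$ increases and $\cot^2$ decreases. This contradiction shows that $g\le0$.

\medskip\noindent\textbf{Step 2: proof of (a).}
Put $h(b)=\Psi(b)+\Psi(A-b)-A$. For $0<b<A/2$ we have $b<A-b<\pi-b$. Step 1 and the symmetry of $\Psi'$ about $\pi/2$ give $\Psi'(b)\ge\Psi'(A-b)$. So $h$ is nondecreasing on $[0,A/2]$.

Let $b_1$ minimize $F_d(A-b)+t_1F_d(b)$ over $[0,A]$. Since $t_1\ge1$, we may take $b_1\le A/2$. If $h(b_1)\ge0$, then Lemma \ref{lem:overlap} and the monotonicity of $F_{d+1}$ give
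\[
I_d(1,t_1)=F_{d+1}(\Psi(A-b_1))+t_1F_{d+1}(\Psi(b_1))\ge I_{d+1}(1,t_1).
\]
This contradicts $\Delta(t_1)<0$. Hence $h<0$ on $[0,b_1]$.

Fix $t>t_1$. Write the minimizer in dimension $d+1$ as $\Psi(b)$, so that
\[
I_{d+1}(1,t)=F_{d+1}(A-\Psi(b))+tF_d(b).
\]
If $b<b_1$, then $A-\Psi(b)>\Psi(A-b)$, and so $I_{d+1}(1,t)>F_d(A-b)+tF_d(b)\ge I_d(1,t)$. If $b\ge b_1$, then
\[
I_{d+1}(1,t)\ge I_{d+1}(1,t_1)+(t-t_1)F_d(b_1)>I_d(1,t_1)+(t-t_1)F_d(b_1)\ge I_d(1,t).
\]
In both cases $\Delta(t)<0$.

\medskip\noindent\textbf{Step 3: proof of (b).}
For $x,y\ge0$ we have $\int_0^\infty\min(x,ty)\,t^{-3/2}\dif t=4\sqrt{xy}$. By the symmetry and homogeneity of $I_d$, the integrals of $I_d(1,t)t^{-3/2}$ over $(0,1)$ and $(1,\infty)$ are equal. Therefore
\[
\int_1^\infty I_d(1,t)\,t^{-3/2}\dif t=2\rho_d,\qquad\rho_d:=\int\sqrt{f_d(\psi)f_d(\psi-\phi)}\dif\psi .
\]
Put $k=\cos(\phi/2)\in(0,1)$ and $\psi=(\pi+\phi)/2+\epsilon$. Then $\sin\psi\,\sin(\psi-\phi)=k^2-\sin^2\epsilon$. The substitution $\sin\epsilon=k\sin\vartheta$ gives
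\[
\rho_d=k^{d+1}\,\E\big[\{1+(1-k^2)\tan^2\vartheta\}^{-1/2}\big],
\]
where $\vartheta$ has density proportional to $\cos^d$ on $(-\pi/2,\pi/2)$. The expectation is at most one. For $d\ge2$ we have $\E\tan^2\vartheta=1/(d-1)\le1$, so by Jensen's inequality the expectation is at least $(2-k^2)^{-1/2}>k$. Thus
\[
k^{d+2}<\rho_d\le k^{d+1}\qquad\text{for every }d\ge2 .
\]
It follows that $\rho_{d+1}\le k^{d+2}<\rho_d$, which is (b). \qed

\subsection{Proof of Lemma \ref{lem:ui}}

Fix $k\in\{1,2,3\}$, and add independent points $X_1',\dots,X_k'$ from $\nu$ to the sample $X_1,\dots,X_N$. Let $\mathcal E_k$ be the event that, for each $j\le k$, $X_1$ is one of the $M$ nearest neighbors of $X_j'$ in $\{X_1,\dots,X_N\}$. We claim that, for all $g,h\ge0$,
\begin{equation}\label{eq:stone}
(N/M)^k\,\E[g(X_1)h(X_1')\ind_{\mathcal E_k}]\le C\,[g,h]_\nu ,
\end{equation}
where $C$ depends only on $d$.

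In the pooled sample of $N+k$ exchangeable points, draw an arrow from each point to its $kM$ nearest others, or to all others if there are fewer. On $\mathcal E_k$, every $X_j'$ has an arrow to $X_1$, since $M+k-1\le kM$.

Following \citet{stone}, cover $\R^d$ by $\gamma$ cones, with $\gamma$ depending only on $d$, such that two vectors in the same cone form an angle less than $\pi/3$. If the nonzero vectors $y-x$ and $z-x$ lie in one cone and $\|y-x\|\le\|z-x\|$, then $\|z-y\|<\|z-x\|$. So at most $kM$ arrows reach $x$ from each cone, and all in-degrees are at most $\gamma kM$.

Once the label of one of the $k+1$ points $X_1,X_1',\dots,X_k'$ is fixed, the other $k$ labels can be chosen in at least $N^k$ ways. At most $(\gamma kM)^k$ of these choices produce the required arrows. By exchangeability, for every Borel set $S$,
\[
\max\big\{\P(\mathcal E_k,X_1\in S),\ \P(\mathcal E_k,X_1'\in S)\big\}\le(\gamma kM/N)^k\,\nu(S).
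\]
Integrating the resulting bound on $\P\{\mathcal E_k,\,g(X_1)>s,\,h(X_1')>t\}$ over $s$ and $t$ proves \eqref{eq:stone}.

For a Borel set $S$, let $K^S$ count only those matches of $X_1$ that come from $Z_l\in S$. Write $(K)_k$ for the falling factorial. The arithmetic--geometric mean inequality, symmetry and \eqref{eq:stone} give
\begin{equation}\label{eq:fact}
\frac{\E[g(X_1)(K^S)_k]}{M^k}=\frac{(N')_k}{M^k}\,\E\Big[g(X_1)\ind_{\mathcal E_k}\prod_{j=1}^k(r\ind_S)(X_j')\Big]\le C\Big(\frac{N'}N\Big)^k[g,r^k\ind_S]_\nu .
\end{equation}
Taking $S=\R^d$ and $k=1,2$ proves (a).

For (b), write $K_1=K^{\le}+K^{>}$, corresponding to $S=\{r\le R\}$ and its complement. For $T\ge1$, by considering the larger of the two summands,
\[
(1+K_1/M)^2\ind\{K_1>TM\}\le16\,(K^{>}/M)^2+32\,T^{-1}(K^{\le}/M)^3 .
\]
Let $N'/N$ be bounded. By \eqref{eq:fact}, $\E[g(X_1)(K^{\le}/M)^3]$ is at most a constant times $(1+R)^3\int g\dif\nu$. Similarly, $\E[g(X_1)(K^{>}/M)^2]$ is at most a constant times $[g,(1+r)^2\ind\{r>R\}]_\nu$. The last quantity tends to zero as $R\to\infty$, by dominated convergence in its defining integral. Let $T\to\infty$ and then $R\to\infty$. \qed

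\subsection{Proof of Lemma \ref{lem:local}}

Condition on $X_1=x$, where $x$ is a point at which \eqref{eq:flat} holds and \eqref{eq:transfer} holds with $f=r$. Write $m=m(x)$ and $H=H_x$. Define $h\to0$ by $c(x)h^m=M/N$, and rescale all points by $z\mapsto(z-x)/h$. Then, vaguely,
\[
\mu_N:=\frac NM\,\nu(x+h\,\cdot)\to\lambda_H,\qquad\mu_N':=\frac{N'}M\,(r\nu)(x+h\,\cdot)\to\varrho r(x)\lambda_H .
\]
For $a>1$ let $\Omega_a=\{y\in\R^d:\omega_m\|y\|^m\le a\}$. Let $K^a$ count the matches of $X_1$ that come from rescaled $Z$-points in $\Omega_a$. A rescaled $Z$-point $y$ is matched to $X_1$ if the closure of $B(y,\|y\|)$ contains fewer than $M$ of the rescaled $X_2,\dots,X_N$. It is not matched to $X_1$ if the open ball contains at least $M$ of them.

\medskip\noindent\textbf{Case 1: $M$ is constant.}
The two rescaled samples converge in distribution to independent Poisson processes with intensities $M\lambda_H$ and $M\varrho r(x)\lambda_H$ \citep[Proposition 3.21]{resnick}. The count $K^a$ lies between the counts defined with closed and with open balls. Almost surely, these two functionals agree and are continuous at the limit configuration. Indeed, it has finitely many points in each bounded set, no ties in distance, and no point on $\partial\Omega_a$.

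Hence $K^a/M$ converges in distribution to a variable $\Lambda_x^a$. Here $M\Lambda^a_x$ is mixed Poisson with mean $M\varrho r(x)\lambda_H(\mathcal A\cap\Omega_a)$, where $\mathcal A\subset H$ is the catchment area of the origin for the first process. By scaling, $M\lambda_H(\mathcal A)$ has the law of $\xi_{M,m}$. So we may couple the limits so that $\Lambda^a_x\uparrow\Lambda_x$ as $a\to\infty$.

\medskip\noindent\textbf{Case 2: $M\to\infty$.}
Let $y_H$ be the projection of $y$ on $H$, and put $s(y)=\omega_m\|y_H\|^m$. The set $B(y,\|y\|)\cap H$ is the ball of $H$ with center $y_H$ and radius $\|y_H\|$, and the sphere $\partial B(y,\|y\|)$ is $\lambda_H$-null. Applying vague convergence along convergent sequences $y_N$ shows that $\mu_N(B(y,\|y\|))\to s(y)$ uniformly on $\Omega_a$, for open and closed balls alike.

Fix $\delta\in(0,1)$. By Chebyshev's inequality, the probability that $y\in\Omega_a$ is matched to $X_1$ tends to one uniformly on $\{s\le1-\delta\}$, and to zero uniformly on $\{s\ge1+\delta\}$. Let $K^*$ count the rescaled $Z$-points in $\Omega_a\cap\{s\le1\}$. Then
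\[
\limsup_{N\to\infty}\E\big[|K^a-K^*|/M\bigm|X_1=x\big]\le\limsup_{N\to\infty}\mu_N'\big(\Omega_a\cap\{|s-1|\le\delta\}\big)\le2\delta\varrho r(x).
\]
The variable $K^*$ is binomial with mean $\{\varrho r(x)+o(1)\}M$. Since $\delta$ is arbitrary, $K^a/M$ converges in probability to $\Lambda_x^a:=\varrho r(x)=\Lambda_x$.

\medskip
It remains to remove the window $\Omega_a$. In both cases $\E\Lambda_x=\varrho r(x)$. By Fatou's lemma and monotone convergence,
\[
\liminf_{N\to\infty}\E K^a/M\ge\int\E\Lambda^a_x\,\nu(\mathrm dx),\qquad\text{and}\qquad\int\E\Lambda^a_x\,\nu(\mathrm dx)\to\varrho\ \text{ as }a\to\infty .
\]
On the other hand, $\sum_iK_i=MN'$ gives $\E K_1/M=N'/N\to\varrho$. Since $K^a\le K_1$, it follows that
\[
\lim_{a\to\infty}\limsup_{N\to\infty}\E|K_1-K^a|/M=0 .
\]
By bounded convergence, $\E[g_0(X_1)\varphi(K^a/M)]\to\int g_0\,\E\varphi(\Lambda_x^a)\dif\nu$. Letting $a\to\infty$ and using that $\varphi$ is Lipschitz completes the proof. \qed

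\subsection{Proof of Proposition \ref{prop:sharp}}

In all three examples $p_0=p_1=1/2$, and $Y(w)$ is $\mathcal N(0,\sigma_w^2(X))$ given $(X,W)$. Thus $\tau=B_M=0$, and $S_n$ is $\mathcal N(0,V^E)$ given the covariates and treatments, whenever both arms have at least $M$ units.

\medskip\noindent\textbf{Part (i).}
For $k\ge1$ let $I_k=(8^{-k},2\cdot8^{-k}]$ and $J_k=(2\cdot8^{-k},3\cdot8^{-k}]$. Let $\nu_0$ be uniform on $[0,1]$. Let $\nu_1$ have density $r$ equal to $c2^k$ on $I_k$ and to $c$ elsewhere on $[0,1]$, where $c$ is a normalizing constant. Take $\sigma_1^2=1$, and take $\sigma_0^2$ equal to $4^k$ on $J_k$ and to $1$ elsewhere. Then $1/e_0=1+r$ and $1/e_1\le1+1/c$. Since $\sum_k8^{-k}4^k<\infty$, the efficiency bound is finite.

Take $n=8^k$. With probability tending to $e^{-1}(1-e^{-1/2})$, no control lies in $[0,2\cdot8^{-k}]$ and at least one lies in $J_k$. The leftmost control then lies in $J_k$, and it is a match of every treated unit in $I_k$. With probability tending to one, there are at least $c2^{k-2}$ such units. On these events
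\[
V^E\ge8^{-k}\,4^k\,(c2^{k-2}/M)^2=c^2\,2^k/(16M^2)\to\infty ,
\]
so $S_n$ is not tight.

\medskip\noindent\textbf{Part (ii).}
Let $e_w\equiv1/2$ and $\sigma_w^2\equiv1$. For a set $\mathcal K$ of positive integers, let $X\in\R^2$ have a uniform first coordinate on $[0,1]$ and an independent second coordinate $\sum_{k\in\mathcal K}2^{-k}\epsilon_k$, where the $\epsilon_k$ are independent fair bits. Ties in distance have probability zero. Assumption \ref{a:flat} holds with $m\equiv1$ if $\mathcal K$ is finite, and with $m\equiv2$ if $\mathcal K$ is cofinite. The corresponding limits of $V^E$ are $4+1/M+v(M,m)/M^2$, which differ by Theorem \ref{thm:geo}(i).

We build $\mathcal K$ in stages. Suppose that $\mathcal K\cap[1,k_j]$ has been chosen. Extend it to a set $\mathcal K_j$ by adding no larger integer if $j$ is odd, and all larger integers if $j$ is even. Choose a sample size $n^{(j)}>n^{(j-1)}$ at which, under $\mathcal K_j$, $V^E$ is within $1/j$ of its limit with probability at least $1-1/j$.

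Couple all the models through the same bits, first coordinates and treatments. If a set agrees with $\mathcal K_j$ on $[1,k]$, its covariates are within $2^{-k}$ of those for $\mathcal K_j$. Since there are no ties, we can choose $k_{j+1}>k_j$ so that every set agreeing with $\mathcal K_j$ on $[1,k_{j+1}]$ yields the same matches at sample size $n^{(j)}$, with probability at least $1-1/j$. Let $\mathcal K$ agree with $\mathcal K_j$ on $[1,k_{j+1}]$, and continue. For the resulting set, $V^E$ has different limits in probability along odd and even $j$. So $S_n$ has two different normal limits.

\medskip\noindent\textbf{Part (iii).}
Let $X$ be uniform on $[0,1]$, with $e_w\equiv1/2$ and $\sigma_w^2\equiv1$, so that $\sigma_M^2\to\eff=4$. By the Glivenko--Cantelli theorem, the matches of a unit at $z$ asymptotically fill the subinterval of $[0,1]$ of length $1/2$ whose center is closest to $z$. For a unit $i$ at $x\ne1/2$, it follows that
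\[
K_M(i)/M\to\tfrac12+2\min(x,1-x).
\]
At $x=X$, this limit is uniform on $[1/2,3/2]$. Since $K_M(i)/M$ is bounded, $V^E\to4+1/12$ in probability. \qed

\end{document}
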